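\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[Strong laws under $\rho$-mixing]{Sharp moment conditions for the strong law of large numbers under $\rho$-mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60F15, 60G10, 60G55}
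\keywords{strong law of large numbers, maximal correlation, $\rho$-mixing, Poisson cluster process}

\begin{abstract}
We show that Kolmogorov's strong law of large numbers can fail for identically distributed, integrable, $\rho$-mixing sequences, and we find the exact moment condition that restores it. Given a distribution $\mu$ and a mixing rate $(r_n)$, the law holds for all sequences with marginals $\mu$ and $\rho(n)\le r_n$ if and only if $|x|(1+\sum_{2\le 2^j\le |x|}r_{2^j})$ is $\mu$-integrable. We also prove that Ibragimov's condition $\sum_j r_{2^j}<\infty$, which is known to be sufficient for the Marcinkiewicz--Zygmund law of order $1<p<2$ under a finite $p$th moment, is necessary, even for strictly stationary sequences.
\end{abstract}

\maketitle

\section{Introduction}\noindent
Let $(X_n)_{n=1}^\infty$ be a sequence of real random variables, and put $S_n=X_1+\dots+X_n$. The \emph{maximal correlation} $\rho(\mathcal A,\mathcal B)$ of two $\sigma$-fields is the least constant $c\ge 0$ such that
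\[
|\EE(FG)|\le c\,\Vert F\Vert_2\Vert G\Vert_2
\]
for all centered $F\in L_2(\mathcal A)$ and $G\in L_2(\mathcal B)$. The dependence between the past and the future of the sequence is measured by the coefficients
\[
\rho(n)=\sup_a \rho\bigl(\sigma(X_i\colon i\le a),\,\sigma(X_i\colon i\ge a+n)\bigr),\quad n\in\NN.
\]
Following Kolmogorov and Rozanov \cite{KR}, we call the sequence \emph{$\rho$-mixing} if $\rho(n)\to0$.

Suppose that the variables are integrable and identically distributed, and let $1\le p<2$. We say that they obey the \emph{strong law of order $p$} if
\[
\lim_n \frac{S_n-n\,\EE X_1}{n^{1/p}}=0\quad\text{almost surely}.
\]
For independent variables this is equivalent to $\EE|X_1|^p<\infty$, by the theorems of Kolmogorov ($p=1$) and of Marcinkiewicz and Zygmund ($p>1$). Independence can be weakened in several directions.
\begin{itemize}[leftmargin=*]
\item Pairwise independence is enough. This is due to Etemadi \cite{Etemadi} for $p=1$ and to Rio \cite{RioCR} for $p>1$.
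\item If the maximal correlation stays below a constant $c<1$ for all pairs of sufficiently distant sets of indices, interlaced ones included, then the classical maximal inequalities persist \cite{PG,UP}. So does the strong law, and no rate of decay is needed.
\item For stationary strongly mixing sequences, Rio \cite{RioAP} found a sufficient condition linking the tail of $X_1$ with the mixing rate, and proved it optimal for rates of power type.
\end{itemize}

For $\rho$-mixing sequences the basic result is that of Shao \cite{Shao}. It says that a finite $p$th moment implies the strong law of order $p$ as long as
\begin{equation}\label{eq:Ibr}
\sum_{j=1}^\infty\rho(2^j)<\infty.
\end{equation}
This condition comes from Ibragimov's central limit theorem \cite{Ibragimov}, and Bradley \cite{Bradley87} showed that it is essentially sharp for that theorem (see also \cite{Peligrad,Survey}). Its role in the strong law is less evident. The variance of the partial sums of a square integrable, identically distributed, $\rho$-mixing sequence is at most $n^{1+o(1)}$ whatever the rate, which is far below $n^{2/p}$. Moreover, for stationary sequences and $p=1$ the ergodic theorem makes any rate superfluous. As far as we know, it has remained undecided whether \eqref{eq:Ibr} can be weakened or dropped in Shao's theorem. In particular, it was not known whether every integrable, identically distributed, $\rho$-mixing sequence obeys Kolmogorov's law.

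We answer these questions in the negative. For Kolmogorov's law we obtain a criterion that is exact for every distribution and every rate. By a \emph{rate} we mean a non-increasing sequence $r=(r_n)_{n=1}^\infty$ in $[0,1]$ with $r_n<1$ for some $n$. We associate with it the function
\[
R(x)=\sum_{j\ge1,\ 2^j\le x} r_{2^j},\quad x\ge0.
\]
Given a probability measure $\mu$ on $\RR$, we denote by $\MM(\mu,r)$ the class of all sequences $(X_n)_{n=1}^\infty$ such that each $X_n$ has law $\mu$ and $\rho(n)\le r_n$ for every $n$.

\begin{theorem}\label{thm:main}
Let $r$ be a rate and $\mu$ a probability measure on $\RR$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item If
\begin{equation}\label{eq:moment}
\int_\RR |x|\,\bigl(1+R(|x|)\bigr)\,d\mu(x)<\infty,
\end{equation}
then $S_n/n\to\int x\,d\mu(x)$ almost surely for every sequence in $\MM(\mu,r)$.
\item If \eqref{eq:moment} fails, then there is a sequence in $\MM(\mu,r)$ with $\limsup_n|S_n|/n=\infty$ almost surely.
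\end{enumerate}
\end{theorem}

For instance, if $r_n$ is of order $1/\log n$ the exact condition is $X_1\in L\log\log L$. If $r_n$ is of order $(\log n)^{-a}$ with $0<a<1$, it is $X_1\in L(\log L)^{1-a}$. The rate need not tend to zero. Thus $X_1\in L\log L$ is sufficient as soon as a single coefficient $\rho(n)$ is less than $1$, and no weaker condition is sufficient under the assumption $\rho(1)\le\varepsilon$, however small $\varepsilon>0$ is.

When \eqref{eq:Ibr} fails, the maximal inequality of \cite{Shao} and the usual truncation give the strong law of order $p$ for $\rho$-mixing sequences with $|X_1|^pe^{\kappa R(|X_1|)}$ integrable, where $\kappa$ is large enough. Theorem~\ref{thm:main} replaces this exponential by its logarithm when $p=1$. Our second result shows that for $p>1$ the exponential cannot be avoided, and that stationarity does not help.

\begin{theorem}\label{thm:MZ}
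Let $1<p<2$, let $r$ be a rate, and let $\mu$ be a probability measure on $\RR$ with mean zero. Set
\[
I(\kappa)=\int_\RR|x|^p\,e^{\kappa R(|x|)}\,d\mu(x),\quad \kappa>0.
\]
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item If $r_n\to0$ and $I(3(p-1)/(2-p))<\infty$, then every sequence in $\MM(\mu,r)$ obeys the strong law of order $p$.
\item If $I((p-1)/33)=\infty$, then there is a strictly stationary sequence in $\MM(\mu,r)$ with $\limsup_n|S_n|/n^{1/p}=\infty$ almost surely.
\end{enumerate}
\end{theorem}

Apart from the value of the constant, part (i) is the consequence of Shao's inequality just mentioned. The new assertion is (ii). The two theorems yield a converse to Shao's strong law.

\begin{corollary}\label{cor:Ibr}
Let $1\le p<2$ and let $r$ be a rate. The following are equivalent.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Every identically distributed sequence with $\EE|X_1|^p<\infty$ and $\rho(n)\le r_n$ for all $n$ obeys the strong law of order $p$.
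\item $\sum_{j=1}^\infty r_{2^j}<\infty$.
\end{enumerate}
If $p>1$, the equivalence remains true when (a) is restricted to strictly stationary sequences.
\end{corollary}

The form of \eqref{eq:moment} has a simple explanation. The mixing condition allows rare values to arrive in clusters, and a cluster inside a window of length $n$ can have about $e^{cR(n)}$ points. A cluster of $2^{m-k}$ values of size $2^k$ spoils the average at time $2^m$. Hence the values of size $2^k$, which in the independent case matter at one dyadic time only, can be made to matter at about $R(2^k)$ of them.

The paper is arranged as follows. Section~\ref{sect:sums} contains the positive halves of both theorems. In Section~\ref{sect:clusters} we use a branching process on dyadic intervals to build large random clusters whose Poisson superpositions have a prescribed mixing rate. This is the main step. In Section~\ref{sect:failure} we attach one such process to each dyadic level set of $\mu$ and prove the negative halves. Section~\ref{sect:OP} records two questions.

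From now on the rate $r$ is fixed. We write $x\wedge y=\min\{x,y\}$, and $\lesssim$ stands for an inequality up to a constant that depends at most on $p$ and $r$. Since $r$ is non-increasing and bounded by $1$,
\begin{equation}\label{eq:Rreg}
R(2x)\le R(x)+1,\qquad R(x^N)\le N\,(R(x)+1),\qquad x\ge1,\ N\in\NN.
\end{equation}
We refer to \cite{Survey} for general facts about mixing conditions.

\section{Partial sums under a bound on the maximal correlation}\label{sect:sums}\noindent
We start with a variance estimate. Put $g_i=2^{\lfloor i/3\rfloor}$ and
\[
\Phi_m=\prod_{i=0}^{m-1}(1+r_{g_i}),\quad m\ge0.
\]
Each power of $2$ occurs three times among the numbers $g_i$, so
\begin{equation}\label{eq:Phi}
\Phi_m\le 8\exp\bigl(3R(2^{m/3})\bigr).
\end{equation}
The following lemma is essentially known, and its proof by halving goes back to Ibragimov \cite{Ibragimov} (see also \cite{Peligrad,Shao}). A similar halving argument gives the upper estimates of Gurari\u{\i} and Gurari\u{\i} \cite{GG} for bases of uniformly convex spaces.

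\begin{lemma}\label{lem:var}
Let $(X_n)_{n=1}^\infty\in\MM(\mu,r)$ and $f\in L_2(\mu)$. If $I\subseteq\NN$ is an interval with at most $2^m$ points, then
\[
\Var\Bigl(\sum_{i\in I}f(X_i)\Bigr)\lesssim 2^m\Phi_m\int f^2\,d\mu.
\]
\end{lemma}

\begin{proof}
We may assume that $\int f\,d\mu=0$ and $\int f^2\,d\mu\le1$. Let $v_m$ be the supremum of $\Vert\sum_{i\in I}f(X_i)\Vert_2$ over all intervals with at most $2^m$ points, so that $v_0\le1$. After removing fewer than $g_m$ points from an interval with at most $2^{m+1}$ points, we are left with at most two intervals, each with at most $2^m$ points, at distance at least $g_m$ from each other. Hence
\[
v_{m+1}\le(2+2r_{g_m})^{1/2}v_m+g_m.
\]
The numbers $a_m=v_m(2^m\Phi_m)^{-1/2}$ therefore satisfy $a_{m+1}\le a_m+2^{-m/6}$, and so they are bounded.
\end{proof}

Fix $1\le p<2$ such that
\begin{equation}\label{eq:range}
1+\lim_n r_n<2^{2/p-1}.
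\end{equation}
This holds for every rate if $p=1$, and for every $p$ if $r_n\to0$. The ratios $\Phi_{m+1}/\Phi_m$ tend to the left-hand side of \eqref{eq:range}. Thus we can fix $m_0$ so that the numbers
\[
b_m=2^{m/p},\qquad t_m=b_m\,\Phi_{\max\{m,m_0\}}^{-1/(2-p)},\qquad m\ge0,
\]
satisfy
\begin{equation}\label{eq:t}
\inf_m\frac{t_{m+1}}{t_m}>1,\qquad t_m\le b_m,\qquad \Phi_m\,b_m^{p-2}\le t_m^{p-2}.
\end{equation}
At time $2^m$ we will control the values below $t_m$ by their variance, and those between $t_m$ and $b_m$ by their mean. This leads to the function
\[
W(x)=x^p+x\sum_{m\in M(x)}b_m^{p-1},\qquad M(x)=\{m\ge0\colon t_m<x\le b_m\},
\]
which is bounded on bounded subsets of $[0,\infty)$.

\begin{proposition}\label{prop:suff}
Assume \eqref{eq:range}. If $\int W(|x|)\,d\mu(x)<\infty$, then every sequence in $\MM(\mu,r)$ obeys the strong law of order $p$.
\end{proposition}

\begin{proof}
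Treating positive and negative parts separately, we may assume that $X_n\ge0$. Write $X=X_1$ and
\[
\delta_m=b_m^{p-1}\,\EE\bigl(X\Ind_{\{t_m<X\le b_m\}}\bigr)+2^m\,\PP(X>b_m).
\]
Then $\sum_m\delta_m\le2\,\EE W(X)<\infty$. Set
\[
T_j(n)=\sum_{i=1}^n\bigl(X_i\wedge t_j-\EE(X\wedge t_j)\bigr),\quad j,n\ge0.
\]
We first prove that
\begin{equation}\label{eq:trunc}
\max_{n<2^m}|T_m(n)|=o(b_m)\quad\text{almost surely}.
\end{equation}
We use Rio's chaining with a varying truncation level \cite{RioCR} (see also \cite{Thanh}). Given $n<2^m$, put $n_j=2^j\lfloor n/2^j\rfloor$. Since $n_0=n$ and $n_m=0$, telescoping the quantities $T_j(n)-T_j(n_j)$ gives
\begin{multline*}
T_m(n)=\sum_{j=1}^m\Bigl(\bigl[T_{j-1}(n_{j-1})-T_{j-1}(n_j)\bigr]\\
+\bigl[(T_j-T_{j-1})(n)-(T_j-T_{j-1})(n_j)\bigr]\Bigr).
\end{multline*}
Let $B$ be the block $(n_j,n_j+2^j]$, and let $d_j(x)=x\wedge t_j-x\wedge t_{j-1}$. The first bracket is either zero or the centered sum of the variables $X_i\wedge t_{j-1}$ over the first half of $B$. The second is the centered sum of the variables $d_j(X_i)$ over a part of $B$. As $d_j\ge0$, its modulus is at most
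\[
\Bigl|\sum_{i\in B}\bigl(d_j(X_i)-\EE d_j(X)\bigr)\Bigr|+2^j\,\EE d_j(X).
\]
There are $2^{m-j}$ possible blocks $B$. Let $\Delta_{m,j}$ be the maximum over these blocks of the sum of the moduli of the two centered sums attached to $B$. Then
\begin{equation}\label{eq:chain}
\max_{n<2^m}|T_m(n)|\le\sum_{j=1}^m\Delta_{m,j}+\sum_{j=1}^m2^j\,\EE d_j(X).
\end{equation}

Put $e_j=t_j^{p-2}\,\EE(X\wedge t_j)^2$. Since $(t_j)$ grows geometrically, $\sum_je_j\lesssim\EE X^p$. By Lemma~\ref{lem:var} and \eqref{eq:t},
\[
b_m^{-2}\,\EE\Delta_{m,j}^2\lesssim b_m^{p-2}\,\Phi_j\,\EE(X\wedge t_j)^2\le 2^{-(m-j)(2-p)/p}\,e_j.
\]
The triangle inequality and Young's convolution inequality now give
\[
\sum_{m=1}^\infty\Bigl\Vert\frac1{b_m}\sum_{j=1}^m\Delta_{m,j}\Bigr\Vert_2^2\lesssim\sum_{j=1}^\infty e_j<\infty.
\]
So the first sum in \eqref{eq:chain} is $o(b_m)$ almost surely. Moreover,
\[
d_j(X)\le X\Ind_{\{t_{j-1}<X\le b_{j-1}\}}+b_j\Ind_{\{X>b_{j-1}\}},
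\]
whence $2^j\,\EE d_j(X)\le2b_j\delta_{j-1}=o(b_j)$. Thus the second sum is $o(b_m)$ too, and \eqref{eq:trunc} follows.

For $n<2^m$ we have
\[
|S_n-n\,\EE X-T_m(n)|\le\sum_{i<2^m}X_i\Ind_{\{X_i>t_m\}}+2^m\,\EE\bigl(X\Ind_{\{X>t_m\}}\bigr).
\]
The last term is at most $b_m\bigl(\delta_m+\EE(X^p\Ind_{\{X>b_m\}})\bigr)=o(b_m)$. By the Borel--Cantelli lemma, almost surely $\max_{i<2^m}X_i\le b_m$ for all large $m$. Finally,
\[
\sum_{m=0}^\infty\frac1{b_m}\,\EE\sum_{i<2^m}X_i\Ind_{\{t_m<X_i\le b_m\}}\le\sum_{m=0}^\infty\delta_m<\infty.
\]
Altogether, $\max_{n<2^m}|S_n-n\,\EE X|=o(2^{m/p})$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take $p=1$, so that $W(x)=x(1+|M(x)|)$. By \eqref{eq:t} there is $N\in\NN$ such that $2^m\le x^N$ whenever $x\ge2$ and $t_m<x$. Hence, by \eqref{eq:Phi}, for $x\ge2$ every $m\in M(x)$ with $m\ge m_0$ satisfies
\[
1\le 2^m/x<\Phi_m\le8\exp\bigl(3R(x^N)\bigr).
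\]
Taking logarithms and using \eqref{eq:Rreg}, we obtain $|M(x)|\lesssim1+R(x)$. So Proposition~\ref{prop:suff} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MZ}(i)]
Since $r_n\to0$, we have $\log\Phi_m=o(m)$, and so $t_m\ge2^{m/3}$ for large $m$. If $x$ is large, then so is every $m\in M(x)$. For such $m$ we get $2^{m/3}<x$ and
\[
b_m/x<\Phi_m^{1/(2-p)}\le\bigl(8e^{3R(x)}\bigr)^{1/(2-p)}.
\]
Summing a geometric progression gives
\[
W(x)\lesssim x^p\exp\Bigl(\frac{3(p-1)}{2-p}R(x)\Bigr)
\]
for large $x$, and Proposition~\ref{prop:suff} applies again.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main}(i) extends to variables with values in any separable Banach space, with the norm in place of the modulus. Indeed, given $\varepsilon>0$, choose a Borel map $\varphi$ with finite range such that $\EE\Vert X_1-\varphi(X_1)\Vert<\varepsilon$. It suffices to apply the scalar result to the variables $\Vert X_n-\varphi(X_n)\Vert$ and to the indicators of the events $\{\varphi(X_n)=y\}$.
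\end{remark}

\section{Random clusters with a prescribed mixing rate}\label{sect:clusters}\noindent
A \emph{cluster} is a finite nonempty subset of $\ZZ$. Let $\nu$ be a measure on the countable set of all clusters. Its \emph{intensity at $i\in\ZZ$} is the number $\nu\{C\colon i\in C\}$. We say that $\nu$ is \emph{admissible} if all its intensities are finite and
\begin{multline}\label{eq:adm}
\Bigl|\int f(C\cap U)\,g(C\cap V)\,d\nu(C)\Bigr|\\
\le r_n\Bigl(\int f(C\cap U)^2\,d\nu(C)\Bigr)^{1/2}\Bigl(\int g(C\cap V)^2\,d\nu(C)\Bigr)^{1/2}
\end{multline}
whenever $n\in\NN$, the finite nonempty sets $U,V\subseteq\ZZ$ satisfy $\min V-\max U\ge n$, and $f,g$ are real set functions with $f(\emptyset)=g(\emptyset)=0$.

Translates and nonnegative multiples of admissible measures are admissible. By the Cauchy--Schwarz inequality, so is any countable sum of admissible measures that has finite intensities. Our first task is to produce admissible measures that charge large clusters.

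\begin{proposition}\label{prop:cluster}
Let $m\ge0$ be an integer and let $1\le L\le\exp(R(2^m)/33)$. There is a random cluster $C\subseteq[0,2^m)$ such that
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\PP(i\in C)=2^{-m}L$ for every integer $0\le i<2^m$,
\item $\PP(|C|\ge L/2)\ge1/8$, and
\item the law of $C$ is admissible.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\log(1+x/32)\ge x/33$ for $0\le x\le1$. So there is $\theta\in[0,1]$ such that the numbers $w_j=\theta r_{2^j}/32$ satisfy
\[
\prod_{j=1}^m(1+w_j)=L.
\]
All intervals below are intervals of integers. Let each dyadic subinterval of $[0,2^m)$ of length $2^j\ge2$ make an independent choice. It \emph{selects} both of its halves with probability $w_j$, only the left half with probability $(1-w_j)/2$, and only the right half with probability $(1-w_j)/2$. We declare $[0,2^m)$ \emph{active} and, recursively, we declare active the halves selected by an active interval. Let $C$ be the union of the active intervals of length $1$. A dyadic interval is active if and only if it meets $C$.

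A given half of an interval of length $2^j$ is selected with probability $(1+w_j)/2$, and this gives (i). Let $\zeta_j$ be the size of the cluster grown in the same way from an interval of length $2^j$. Then $\zeta_0=1$, $\EE\zeta_j=(1+w_j)\,\EE\zeta_{j-1}$ and
\[
\EE\zeta_j^2=(1+w_j)\,\EE\zeta_{j-1}^2+2w_j(\EE\zeta_{j-1})^2.
\]
By induction, $\EE\zeta_j^2\le2(\EE\zeta_j)^2$. Since $\EE|C|=L$, the Paley--Zygmund inequality gives (ii).

To prove (iii), take $n$, $U$, $V$, $f$ and $g$ as in \eqref{eq:adm}, and put
\[
F=f(C\cap U),\quad G=g(C\cap V),\quad a=\max U,\quad b=\min V.
\]
We may assume that $0\le a<b<2^m$, for otherwise $FG=0$. Let $I_\ell\subset\dots\subset I_m$, with $|I_j|=2^j$, be the dyadic subintervals of $[0,2^m)$ that contain both $a$ and $b$. Then $2^\ell>n$, so that
\begin{equation}\label{eq:w}
w_j\le r_n/32,\quad \ell\le j\le m.
\end{equation}
Let $I_{\ell-1}$ be the left half of $I_\ell$. It contains $a$, while the right half contains $b$. The dyadic intervals
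\[
J_{\ell-1}=I_{\ell-1},\qquad J_j=I_j\setminus I_{j-1},\quad \ell\le j\le m,
\]
form a partition of $[0,2^m)$. Call the index $j$ \emph{left} or \emph{right} according to the side of the midpoint of $I_\ell$ on which $J_j$ lies. Then $F$ is a function of the sets $C\cap J_j$ with $j$ left, and it vanishes if all of them are empty. The same is true of $G$ and the right indices.

Let $D$ be the least $j$ such that $J_j$ is active. We have $D=i$ precisely when $I_j$ selects $I_{j-1}$ for every $j>i$ and, in case $i\ge\ell$, the interval $I_i$ does not select $I_{i-1}$. Put $\pi_i=\PP(D=i)$ and $s_i=\prod_{j=i+1}^m(1+w_j)/2$. As $w_j\le1/3$, we have $s_i/3\le\pi_i\le s_i$, and therefore
\begin{equation}\label{eq:pi}
\pi_i\le3\,(2/3)^{j-i}\,\pi_j,\quad i<j.
\end{equation}
Conditionally on $D=i$, the sets $C\cap J_j$ are independent and are distributed as follows.
\begin{itemize}[leftmargin=*]
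\item If $j<i$, the set is empty.
\item If $j=i$, it is a cluster grown from $J_j$.
\item If $j>i$, it is a cluster grown from $J_j$ with probability $u_j=2w_j/(1+w_j)$, and it is empty otherwise.
\end{itemize}
Notice that the last distribution does not depend on $i$.

Put $\gamma_j=|\EE(F\mid D=j)|$ if $j$ is left, and $\gamma_j=|\EE(G\mid D=j)|$ if $j$ is right. Fix a left index $i$ and condition on $D=i$. Then $F$ and $G$ are independent. Let $D'$ be the least right index $j$ such that $J_j$ is active; if there is none, then $G=0$. We have $D'>i$, and $\PP(D'=j\mid D=i)\le u_j$ for each right index $j>i$. Moreover, by the description above, the sets $C\cap J_h$ with $h$ right have the same joint law given $\{D=i,\,D'=j\}$ as given $\{D=j\}$. Consequently,
\[
|\EE(FG\mid D=i)|\le\gamma_i\sum_{j>i,\ j\text{ right}}u_j\gamma_j.
\]
The same argument works with left and right exchanged.

Put $x_j=\pi_j^{1/2}\gamma_j$. By Jensen's inequality,
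\[
\sum_{j\text{ left}}x_j^2\le\EE F^2,\qquad\sum_{j\text{ right}}x_j^2\le\EE G^2.
\]
We multiply the conditional estimates by $\pi_i$ and sum over $i$. Using $u_j\le2w_j$, \eqref{eq:w} and \eqref{eq:pi}, we obtain
\[
|\EE(FG)|\le\frac{\sqrt3\,r_n}{16}\sum_{i\text{ left}}\ \sum_{j\text{ right}}(2/3)^{|i-j|/2}\,x_ix_j.
\]
Since $\sum_{d\in\ZZ\setminus\{0\}}(2/3)^{|d|/2}<9$ and $9\sqrt3<16$, Young's inequality yields $|\EE(FG)|\le r_n\Vert F\Vert_2\Vert G\Vert_2$.
\end{proof}

A \emph{Poisson family of clusters directed by $\nu$} consists of $N_C$ copies of each cluster $C$, where the $N_C$ are independent Poisson variables with means $\nu(\{C\})$. Its \emph{covering numbers} are
\[
Y_i=\sum_{C\ni i}N_C,\quad i\in\ZZ.
\]
Thus $Y_i$ is a Poisson variable whose mean is the intensity of $\nu$ at $i$. The next lemma turns admissibility into mixing. It is an instance of the known principle that maximal correlations of Poisson functionals can be read from the L\'evy measure (cf.\ \cite{BDK,CC}), and we prove it by means of the classical Fock space representation.

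\begin{lemma}\label{lem:Poisson}
If $\nu$ is admissible, then the covering numbers of a Poisson family directed by $\nu$ satisfy $\rho(n)\le r_n$ for all $n\in\NN$.
\end{lemma}

\begin{proof}
By martingale convergence, it suffices to bound the maximal correlation of $(Y_i)_{i\in U}$ and $(Y_i)_{i\in V}$ for finite sets with $\min V-\max U\ge n$. Replace each cluster by its trace on $U\cup V$, and discard the empty traces. This gives a Poisson family with the same covering numbers on $U\cup V$, and it does not change the integrals in \eqref{eq:adm}. So we may assume that $\nu$ is a finite measure on the nonempty subsets of $U\cup V$.

Let $H$ be the finite-dimensional real Hilbert space $L_2(\nu)$. For $\varphi\in H$ set
\[
\mathcal E(\varphi)=\exp\Bigl(-\int\varphi\,d\nu\Bigr)\prod_C\bigl(1+\varphi(C)\bigr)^{N_C}.
\]
The formula for the generating function of a Poisson variable gives $\EE(\mathcal E(\varphi)\mathcal E(\psi))=e^{\langle\varphi,\psi\rangle}$. Hence the map
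\[
\mathcal E(\varphi)\mapsto\bigl(\varphi^{\otimes k}/\sqrt{k!}\bigr)_{k=0}^\infty
\]
extends to a linear isometry $\Theta$ from the closed span of these variables into $\bigoplus_{k\ge0}H^{\otimes k}$. Since $\mathcal E(0)=1$, the coordinate of $\Theta F$ of index $0$ is $\EE F$.

Let $H_U\subseteq H$ consist of the functions $C\mapsto f(C\cap U)$ with $f(\emptyset)=0$. For $\emptyset\ne B\subseteq U$, let $M_B$ be the number of clusters of the family whose trace on $U$ is $B$. Up to constant factors, the variables $\mathcal E(\varphi)$ with $\varphi\in H_U$ are the products $\prod_Bz_B^{M_B}$ with $z_B\in\RR$. They span a dense subspace of $L_2(\sigma((M_B)_B))$. Indeed, if a function $h((M_B)_B)$ in this space is orthogonal to all of them, then the everywhere convergent power series $\EE\bigl(h((M_B)_B)\prod_Bz_B^{M_B}\bigr)$ vanishes identically, and so do its coefficients.

The variables $Y_i$, $i\in U$, are functions of $(M_B)_B$. Hence $\Theta F\in\bigoplus_{k\ge1}H_U^{\otimes k}$ for every centered square integrable function $F$ of $(Y_i)_{i\in U}$. In the same way, $\Theta G\in\bigoplus_{k\ge1}H_V^{\otimes k}$ for every centered square integrable function $G$ of $(Y_i)_{i\in V}$. Let $P_U$ and $P_V$ be the orthogonal projections onto $H_U$ and $H_V$. Condition \eqref{eq:adm} says that $\Vert P_UP_V\Vert\le r_n$. Then $\Vert(P_UP_V)^{\otimes k}\Vert\le r_n^k\le r_n$ for all $k\ge1$, and so
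\[
|\EE(FG)|=|\langle\Theta F,\Theta G\rangle|\le r_n\Vert F\Vert_2\Vert G\Vert_2.\qedhere
\]
\end{proof}

\section{Mixing sequences that violate the strong laws}\label{sect:failure}\noindent
We need two standard facts about maximal correlation.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:CF} If the $\sigma$-fields $\mathcal A_k\vee\mathcal B_k$, $k\in\NN$, are independent, then
\[
\rho\Bigl(\bigvee_k\mathcal A_k,\bigvee_k\mathcal B_k\Bigr)=\sup_k\rho(\mathcal A_k,\mathcal B_k).
\]
This is the theorem of Cs\'aki and Fischer \cite{CF} (see \cite[\S5]{Survey}).
\item\label{F:01} If $\rho(n)<1$ for some $n$, then the tail $\sigma$-field of the sequence is trivial (see \cite[\S2.5]{Survey}).
\end{enumerate}

Both counterexamples come from the following construction. Given $\mu$, choose $k_0\ge1$ so that $B_{k_0-1}=(-\infty,2^{k_0}]$ has positive measure. Put $h_k=\mu((-\infty,2^{k+1}])$ for $k\ge k_0-1$, and
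\[
B_k=(2^k,2^{k+1}],\qquad\beta_k=\mu(B_k),\qquad\lambda_k=\log(h_k/h_{k-1}),\qquad k\ge k_0.
\]
Then $\sum_k\lambda_k<\infty$ and
\begin{equation}\label{eq:lambda}
\lambda_k\ge(h_k-h_{k-1})/h_k\ge\beta_k.
\end{equation}

Suppose that for each $k\ge k_0$ we are given an admissible measure $\nu_k$ whose intensity at every $n\in\NN$ is $\lambda_k$. Take independent Poisson families directed by these measures. We call the members of the $k$th family \emph{clusters of level $k$}, and we denote its covering numbers by $(Y_{k,n})_n$. Independently of the families, take independent variables $Z_{k,n}$, for $k\ge k_0-1$ and $n\in\NN$, with values in $B_k$ and with law $\mu(\,\cdot\mid B_k)$. If $\mu(B_k)=0$, any constant in $B_k$ will do. Let $K_n$ be the highest level of a cluster that contains $n$, with $K_n=k_0-1$ if there is no such cluster. Define
\begin{equation}\label{eq:X}
X_n=Z_{K_n,n},\quad n\in\NN.
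\end{equation}

\begin{lemma}\label{lem:marginal}
The sequence \eqref{eq:X} belongs to $\MM(\mu,r)$, and it is strictly stationary if every $\nu_k$ is translation invariant. Moreover,
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $X_n\ge Z_{k_0-1,n}$,
\item $X_n>2^k$ if $n$ belongs to a cluster of level $k$, and
\item removing clusters from the families does not increase any $X_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge k_0-1$ we have $\PP(K_n\le k)=\exp(-\sum_{j>k}\lambda_j)=h_k$. So $K_n$ is finite almost surely, $\PP(K_n=k)=\mu(B_k)$, and $X_n$ has law $\mu$. The variable $X_n$ is a fixed function of $(Y_{k,n})_k$ and $(Z_{k,n})_k$. This gives the assertion about stationarity and, by Lemma~\ref{lem:Poisson} and \ref{F:CF}, the bound $\rho(n)\le r_n$. The remaining assertions hold because $Z_{k,n}\in B_k$.
\end{proof}

We will use twice the Abel--Dini theorem: if $\sigma_m\ge0$ and $\sum_m\sigma_m=\infty$, then $\sum_m\sigma_m/(1+\sum_{i\le m}\sigma_i)=\infty$. Also, if $\int|x|^p\,d\mu=\infty$, then the Borel--Cantelli lemma shows that independent variables with law $\mu$ satisfy $\limsup_n|S_n|/n^{1/p}=\infty$ almost surely. So in both proofs below we may assume that the $p$th moment of $\mu$ is finite.

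\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
As $\mu$ has a finite first moment and \eqref{eq:moment} fails, $R$ is unbounded. Changing signs if necessary, we may assume that $\int_0^\infty xR(x)\,d\mu(x)=\infty$. By \eqref{eq:Rreg},
\[
\sum_{k\ge k_0}2^k\beta_k\,R(2^k)=\infty.
\]
For $m\ge0$ put
\[
d_m=\Bigl\lfloor\frac{R(2^m)}{50}\Bigr\rfloor,\qquad\Lambda_m=\{k\ge k_0\colon m-d_m\le k\le m\},
\]
and $\sigma_m=\sum_{k\in\Lambda_m}2^k\beta_k$. The sequence $(d_m)$ is non-decreasing, so $k\in\Lambda_m$ whenever $k_0\le k\le m\le k+d_k$. Therefore
\[
\sum_{m\ge0}\sigma_m\ge\sum_{k\ge k_0}2^k\beta_k\,(d_k+1)=\infty.
\]
The numbers $A_m=\min\{2^{d_m},\,1+\sum_{i\le m}\sigma_i\}$ tend to infinity, and $\sum_m\sigma_m/A_m=\infty$.

Set $L_{m,k}=A_m2^{m-k}$ if $k\in\Lambda_m$, and $L_{m,k}=1$ otherwise. Then
\[
1\le L_{m,k}\le4^{d_m}\le\exp(R(2^m)/33).
\]
Let $C_{m,k}$ be the random cluster that Proposition~\ref{prop:cluster} provides for $m$ and $L_{m,k}$, and put
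\[
\nu_k=\sum_{m=0}^\infty\frac{2^m\lambda_k}{L_{m,k}}\Law(2^m+C_{m,k}),\quad k\ge k_0.
\]
The $m$th term is carried by subsets of $[2^m,2^{m+1})$ and has intensity $\lambda_k$ at each point of this interval. So $\nu_k$ is admissible and has the required intensities. Let $(X_n)_{n=1}^\infty$ be the sequence \eqref{eq:X}.

Call a cluster of level $k$ \emph{$m$-large} if $k\in\Lambda_m$, the cluster lies in $[2^m,2^{m+1})$, and it has at least $L_{m,k}/2$ points. The numbers of $m$-large clusters, $m\ge0$, are independent Poisson variables. By Proposition~\ref{prop:cluster}(ii) and \eqref{eq:lambda}, the $m$th of them has mean at least
\[
\sum_{k\in\Lambda_m}\frac{2^m\lambda_k}{8L_{m,k}}\ge\frac{\sigma_m}{8A_m}.
\]
Hence, almost surely, there is an $m$-large cluster for infinitely many $m$. If its level is $k$, its points contribute at least $2^kL_{m,k}/2=A_m2^{m-1}$ to $S_{2^{m+1}}$. So, by Lemma~\ref{lem:marginal}, for these $m$ we have
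\[
S_{2^{m+1}}\ge A_m2^{m-1}-\sum_{n=1}^{2^{m+1}}|Z_{k_0-1,n}|.
\]
The variables in the last sum are independent, identically distributed and integrable, so the sum is $O(2^m)$ almost surely. Since $A_m\to\infty$, we conclude that $\limsup_nS_n/n=\infty$ almost surely.
\end{proof}

In this proof the clusters of a given level have different sizes at different times. For $p>1$ a single scale of size for each level is enough, and this makes a stationary example possible. On the other hand, the variables outside a large cluster can no longer be bounded by their moduli. We deal with them by deleting the cluster and comparing the two sums.

\begin{proof}[Proof of Theorem~\ref{thm:MZ}(ii)]
As before, $R$ is unbounded. For $k\ge k_0$ put
\[
L_k=\exp(R(2^k)/33),\qquad\sigma_k=2^{kp}\beta_kL_k^{p-1}.
\]
By \eqref{eq:Rreg} we may assume, changing signs if necessary, that $\sum_k\sigma_k=\infty$. The numbers $A_k=\min\{L_k,\,(1+\sum_{i\le k}\sigma_i)^{1/p}\}$ tend to infinity, and $\sum_k\sigma_k/A_k^p=\infty$. Set $n_k=\lceil(2^kL_k/A_k)^p\rceil$, so that
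\begin{equation}\label{eq:nk}
n_k\ge2^k,\qquad 2^kL_k\ge A_k\,n_k^{1/p}/2.
\end{equation}
Let $C_k$ be the random cluster that Proposition~\ref{prop:cluster} provides for $m=k$ and $L=L_k$, and put
\[
\nu_k=\frac{\lambda_k}{L_k}\sum_{a\in\ZZ}\Law(a+C_k).
\]
This measure is admissible and translation invariant, and its intensity is $\lambda_k$ because $\EE|C_k|=L_k$. Thus \eqref{eq:X} is a strictly stationary sequence in $\MM(\mu,r)$.

Suppose that the conclusion fails. By \ref{F:01},
\begin{equation}\label{eq:absurd}
\sup_n|S_n|/n^{1/p}<\infty\quad\text{almost surely}.
\end{equation}
Consider the clusters of level $k$ that lie in $[1,2n_k]$ and have at least $L_k/2$ points. Counting only the translates with $1\le a\le n_k$, we see that their expected number is at least
\[
\frac{n_k\lambda_k}{8L_k}\ge\frac{\sigma_k}{8A_k^p}.
\]
\emph{Mark} each of them independently, with a probability chosen so that the number $N_k$ of marked clusters of level $k$ has mean $\min\{1,\sigma_k/(8A_k^p)\}$. The $N_k$ are independent Poisson variables, and
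\[
\PP(N_k=0)\ge1/e,\qquad\sum_k\PP(N_k\ge1)=\infty.
\]

Let $(X_n^{(k)})_n$ be the sequence obtained from \eqref{eq:X} after deleting the marked clusters of level $k$, and let $S^{(k)}=\sum_{n\le2n_k}X_n^{(k)}$. By the thinning property of Poisson variables, $(X_n^{(k)})_n$ is independent of the family of marked clusters of level $k$. Since $S^{(k)}=S_{2n_k}$ when $N_k=0$,
\[
\PP(|S^{(k)}|>t)\le e\,\PP(|S_{2n_k}|>t),\quad t>0.
\]
In view of \eqref{eq:absurd}, there is a constant $M$ such that
\begin{equation}\label{eq:tight}
\PP\bigl(|S^{(k)}|>Mn_k^{1/p}\bigr)\le1/4,\quad k\ge k_0.
\end{equation}

Let $k$ be so large that $\mu((2^{k-1},\infty))\le1/8$. Condition on the marked clusters of level $k$, assume that there is at least one, and pick one of them, say $C$. Since $X_n^{(k)}\le X_n$, each event $\{X_n^{(k)}>2^{k-1}\}$ has probability at most $1/8$, and the conditioning does not affect it. By Markov's inequality, with conditional probability at least $3/4$ we have $X_n^{(k)}\le2^{k-1}$ for at least half of the points $n\in C$. At those points $X_n-X_n^{(k)}\ge2^{k-1}$, and at all others $X_n-X_n^{(k)}\ge0$. In that case,
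\[
S_{2n_k}-S^{(k)}\ge2^kL_k/8.
\]
Combining this with \eqref{eq:nk} and \eqref{eq:tight}, we find that the event
\[
\Omega_k=\{N_k\ge1\}\cap\bigl\{S_{2n_k}\ge(A_k/16-M)\,n_k^{1/p}\bigr\}
\]
satisfies $\PP(\Omega_k)\ge\PP(N_k\ge1)/2$.

For large $k_1\le k_2$, put $\xi=\sum_{k=k_1}^{k_2}\Ind_{\Omega_k}$ and $s=\sum_{k=k_1}^{k_2}\PP(N_k\ge1)$. Then $\EE\xi\ge s/2$. Also, $\EE\xi^2\le s+s^2$, because $\Omega_k\subseteq\{N_k\ge1\}$ and the $N_k$ are independent. By the Cauchy--Schwarz inequality,
\[
\PP(\xi>0)\ge\frac{s}{4(1+s)}.
\]
Letting $k_2\to\infty$ and then $k_1\to\infty$, we see that infinitely many $\Omega_k$ occur with probability at least $1/4$. As $A_k\to\infty$, this contradicts \eqref{eq:absurd}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Ibr}]
If (b) holds, then $r_n\to0$ and $R$ is bounded, so (a) follows from part (i) of Theorems~\ref{thm:main} and~\ref{thm:MZ}. If (b) fails, then $R(x)\to\infty$. Hence there is a symmetric probability measure $\mu$ with $\int|x|^p\,d\mu<\infty$ and $\int|x|^pR(|x|)\,d\mu=\infty$. Part (ii) of the relevant theorem applies to $\mu$.
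\end{proof}

\section{Open problems}\label{sect:OP}\noindent
In Theorem~\ref{thm:main} the numerical constants of Sections~\ref{sect:sums} and~\ref{sect:clusters} are irrelevant, because $R$ enters \eqref{eq:moment} linearly. In Theorem~\ref{thm:MZ} they appear in an exponent, and we have not tried to optimize them.

\begin{question}
Let $1<p<2$. Is there a critical value $\kappa_p$ such that, for rates tending to zero, part (i) of Theorem~\ref{thm:MZ} holds with every constant $\kappa>\kappa_p$, and part (ii) with every constant $\kappa<\kappa_p$? If so, what is it?
\end{question}

Theorem~\ref{thm:main} also covers rates that do not tend to zero. For such rates and $p>1$, Proposition~\ref{prop:suff} needs the restriction \eqref{eq:range}, which we have no reason to think is optimal.

\begin{question}
Let $0<\varepsilon<1$. For which pairs $(p,q)$ with $1<p<2$ and $q\ge p$ does every identically distributed sequence with $\rho(1)\le\varepsilon$ and $\EE|X_1|^q<\infty$ obey the strong law of order $p$?
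\end{question}

By Theorem~\ref{thm:MZ}(ii), every such pair satisfies $q\ge p+\varepsilon(p-1)/(33\log2)$.

\end{document}
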